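\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\PL}{\Pi_{\text{L\'evy}}}

\title{$\beta$-coalescents and coloured Hoppe trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Delmas obtained the jump chain of the $\beta(1+\alpha,1-\alpha)$-coalescent, for $\alpha\in[1/2,1)$, by pruning a stable Galton-Watson tree. We give a pruning construction for the whole range $\alpha\in[-1,1)$, which includes the Kingman and Bolthausen-Sznitman coalescents. It uses a recursive tree with a weighted root and randomly coloured edges, and it works in continuous time, for all sample sizes at once. A variant gives the $\beta(1+\alpha,-\alpha)$-coalescents for $\alpha\in(-1,0)$. We also show that for $\alpha\in(-1,0)$ no uniform pruning whose cuts are fixed in advance can give the $\beta(1+\alpha,1-\alpha)$-coalescent. Finally, we prove the conjecture of Abraham and Delmas that the pruning of the stable L\'evy tree is a time-changed $\beta$-coalescent, and we identify the time change.
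\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}
\label{sec:framework}
Goldschmidt and Martin \cite{gm} discovered that cutting the edges of a random recursive tree produces the Bolthausen-Sznitman coalescent. Abraham and Delmas then obtained the $\beta(3/2,1/2)$-coalescent from uniform binary trees \cite{ad1}, and the $\beta(1+\alpha,1-\alpha)$-coalescent with $\alpha\in[1/2,1)$ from stable Galton-Watson (GW) trees \cite{ad2}. The latter construction stops at $\alpha=1/2$, since the function $r+\alpha(1-r)^{1/\alpha}$ on which it rests is not a probability generating function for $0<\alpha<1/2$. For $\alpha\in(-1,0)$, the coalescent can be embedded in a stable L\'evy tree, see \cite{bbs}, but this uses the level sets of the tree and not a pruning. We know of no earlier pruning construction for $\alpha\in(-1,0)\cup(0,1/2)$. Our aim is to give one construction for all values of $\alpha$.

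We write $[n]=\{1,\ldots,n\}$ and $(y)_j=y(y+1)\cdots(y+j-1)$, with $(y)_0=1$. Given a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$-coalescent $\Pi$ of \cite{p,sa} starts from the partition of $\N^*=\{1,2,\ldots\}$ into singletons. Its restriction $\Pi^{[n]}$ to $[n]$ is a Markov chain in which, when there are $p$ blocks, any $k\geq 2$ given blocks merge at rate:
\[
\lambda_{p,k}=\int_{[0,1]}x^{k-2}(1-x)^{p-k}\,\Lambda(dx).
\]
Let $\lambda_p=\sum_{k=2}^p\binom pk\lambda_{p,k}$ be the total rate, and let $\Pi^{[n]}_{\rm dis}$ be the jump chain of $\Pi^{[n]}$, kept constant once a single block is left. We denote by $\beta(a,b)$ the beta probability distribution, with the convention $\beta(0,b)=\delta_0$. For $\Lambda=\beta(a,b)$, we have:
\begin{equation}
\label{eq:beta}
\lambda_{p,k}=\frac{(a)_{k-2}\,(b)_{p-k}}{(a+b)_{p-2}}\cdot
\end{equation}
In the family $\beta(1+\alpha,1-\alpha)$, the value $\alpha=-1$ is Kingman's coalescent \cite{k} and $\alpha=0$ is the Bolthausen-Sznitman coalescent.

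Fix $\alpha\in[-1,1)$. We grow a tree from the root $1$ by adding the vertices $2,3,\ldots$ in turn. Each new vertex picks its parent among the earlier ones with probability proportional to $1-\alpha$ for the root and to $1$ for any other vertex. This is the Hoppe tree of Leckey and Neininger \cite{ln}. Each edge which does not touch the root is coloured red with probability $|\alpha|$, independently, and the remaining edges are black. (See \cite{b} for this percolation on recursive trees.) Let $T_n$ be the coloured tree on $[n]$.

At the start, vertex $i$ carries the block $\{i\}$. One step of the pruning goes as follows.
\begin{enumerate}
\item Select a non-root vertex $x$ uniformly.
\item Walk from $x$ along red edges.
\begin{itemize}
\item If $\alpha\geq0$, move to the parent as long as the edge leading to it is red.
\item If $\alpha<0$, move to the smallest red child (that is, child joined by a red edge) as long as there is one.
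\end{itemize}
Let $u$ be the vertex where the walk ends.
\item Let $v=x$ if $u$ is a strict descendant of $x$, and let $v$ be the parent of $u$ otherwise. Remove $u$ and its descendants, and add their blocks to the block of $v$.
\end{enumerate}
We repeat this on the remaining tree until only the root is left. Let $\Pi^{[n]}_{\rm H}(j)$ be the partition of $[n]$ after $j$ steps.

\subsection{Main result}

\begin{theo}
\label{th:main}
Let $\alpha\in[-1,1)$ and $n\in\N^*$. The process $\Pi^{[n]}_{\rm H}$ has the same law as $\Pi^{[n]}_{\rm dis}$ for the $\beta(1+\alpha,1-\alpha)$-coalescent.
\end{theo}

For $\alpha=0$ there is no red edge, and this is the construction of \cite{gm}. For $\alpha\in[1/2,1)$ we get the same chain as in Theorem 1.1 of \cite{ad2}, from a different tree.

No continuum tree is needed to treat all $n$ together. We set:
\begin{equation}
\label{eq:kappa0}
\kappa_p=\frac{\Gamma(p-\alpha)}{\Gamma(2-\alpha)\Gamma(p)}\cdot
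\end{equation}
Let $X^{[n]}$ be the continuous-time pruning of $T_n$ in which each non-root vertex is selected at rate $\kappa_p$ when $p$ vertices remain. Its state is the pair formed by the partition and the remaining tree.

\begin{theo}
\label{th:infinite}
Let $\alpha\in[-1,1)$. There exists a process $((\Pi(t),T(t)),t\geq0)$, where $\Pi(t)$ is a partition of $\N^*$ and $T(t)$ is a coloured tree on the least elements of its blocks, whose restriction to $[n]$ has the law of $X^{[n]}$ for every $n$. The trees $T(t)$ form a non-increasing family of sub-trees of the infinite coloured Hoppe tree $T(0)$, and $\Pi$ is the $\beta(1+\alpha,1-\alpha)$-coalescent.
\end{theo}

For $\alpha<0$ the coalescent comes down from infinity, see \cite{sc}, so $T(t)$ is finite for every $t>0$.

\subsection{Selecting the root}
A second parameter appears if the root may be selected too. Let $\rho\geq0$ satisfy $1+\alpha\rho\geq0$, and set:
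\begin{equation}
\label{eq:b}
b=1-\alpha+\alpha\rho>0,\qquad
\Lambda_{\alpha,\rho}=\beta(1+\alpha,b)+\frac{\rho(1+\alpha\rho)}{1-\alpha}\,\delta_1 .
\end{equation}
We give the root the weight $b$ in the growth rule. An edge at the root is now red with probability $\alpha\rho/b$ if $\alpha\geq0$, and $|\alpha|/b$ if $\alpha<0$. In step (1), the root is $\rho$ times as likely to be selected as any other vertex. If the walk ends at the root, all the blocks merge and only the root is kept. In continuous time, when $p\geq 2$ vertices remain, each non-root vertex is selected at rate $\kappa_p$ and the root at rate $\rho\kappa_p$, where now:
\begin{equation}
\label{eq:kappa}
\kappa_p=\frac{(b)_{p-1}}{(1-\alpha)\,(2+\alpha\rho)_{p-2}}\cdot
\end{equation}
The choice $\rho=0$ gives back the previous model. (For $\rho=0$ and $\alpha<0$, the colours of the edges at the root are never read.)

\begin{theo}
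\label{th:rho}
For this model, Theorems \ref{th:main} and \ref{th:infinite} hold with $\Lambda_{\alpha,\rho}$ in place of $\beta(1+\alpha,1-\alpha)$. In particular, for $\alpha\in(-1,0)$ and $\rho=-1/\alpha$, the pruning gives the $\beta(1+\alpha,-\alpha)$-coalescent.
\end{theo}

The case $\alpha=-1/2$, $\rho=2$ is the arcsine coalescent, for which Pitters \cite{pi} proposed a different procedure, on plane-oriented recursive trees.

\begin{rem}
An atom of $\Lambda$ at $1$ merges all the blocks at an independent exponential time. Up to such a time, Theorem \ref{th:rho} thus represents every $\beta(a,b)$-coalescent with $1<a<2$ and $a+b\geq2$, or with $0<a<1$ and $1\leq a+b\leq2$. The atom vanishes when $a+b\in\{1,2\}$. We do not know how to remove it in the other cases, and we do not treat the remaining values of $(a,b)$.
\end{rem}

\subsection{Static prunings}
In \cite{gm,ad2}, and in Section \ref{sec:framework} for $\alpha\geq0$, the place where a given selection cuts the tree is known from the start. This fails in our construction for $\alpha<0$, since the end of the walk from $x$ changes as vertices are removed. We show that this cannot be avoided.

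A \emph{static pruning} on $[n]$ is given by a random tree with vertex set $[n]$ and edge set $E$, together with random sets $(D_e,e\in E)$ such that $e\in D_e\subset E$. Their joint law is arbitrary. All the edges are alive at first. At each step, we select a living edge $e$ uniformly and kill all the living edges of $D_e$. The blocks are the connected components of the graph on $[n]$ formed by the dead edges. Here are three examples.
\begin{itemize}
\item The pruning of Section \ref{sec:framework} with $\alpha\geq0$. If $e$ joins $x$ to its parent, then $D_e$ consists of the edges joining $u$ and its descendants to their parents.
\item The pruning of \cite{ad2}, where a node with $k$ children is selected with probability proportional to $k-1$. Let $E$ join consecutive leaves in the planar order. Let $D_e$ consist of the edges both of whose ends descend from the most recent common ancestor of the ends of $e$.
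\item A uniformly labelled path with $D_e=\{e\}$. The blocks remain in uniform order after each step, which gives the classical description of Kingman's jump chain.
\end{itemize}

\begin{theo}
\label{th:static}
Let $\alpha\in(-1,0)$. For all $n$ large enough, no static pruning on $[n]$ has the law of $\Pi^{[n]}_{\rm dis}$ for the $\beta(1+\alpha,1-\alpha)$-coalescent.
\end{theo}

Together with Theorem \ref{th:main} and the examples, this shows that the set of $\alpha\in[-1,1)$ for which a static pruning exists for every $n$ is exactly $\{-1\}\cup[0,1)$.

\subsection{The time change for the stable L\'evy tree}
Let $\alpha\in(1/2,1)$. Let $\ct$ be the L\'evy tree with branching mechanism $\lambda\mapsto\lambda^{1/\alpha}$ under its normalized excursion measure $\N^{(1)}$, and let $\bm$ be its mass measure, see \cite{dlg}. As in \cite{ad0,m}, each branching point $x$ is marked at an independent exponential time whose parameter is the mass $\Delta_x$ of this node. Let $(F_i,i\in\N^*)$ be independent leaves with law $\bm$. Two distinct integers $i$ and $j$ are in the same block of $\PL(\theta)$ if $F_i$ and $F_j$ have a common ancestor marked at or before time $\theta$. Let $\sigma_\theta$ be the $\bm$-mass of the set of points with no such marked ancestor.

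Abraham and Delmas proved that the restrictions of $\PL$ have the jump chains of the $\beta(1+\alpha,1-\alpha)$-coalescent. They conjectured (\cite{ad2}, Remark 1.4) that some random time change turns $\PL$ into this coalescent. The next theorem proves their conjecture.

\begin{theo}
\label{th:time}
Let $\alpha\in(1/2,1)$ and set:
\[
A(\theta)=\Gamma(2-\alpha)\int_0^\theta\sigma_q^{\alpha}\,dq .
\]
Under $\N^{(1)}$, the function $A$ is a.s. a homeomorphism of $[0,+\infty)$, and $(\PL(A^{-1}(t)),t\geq0)$ is the $\beta(1+\alpha,1-\alpha)$-coalescent.
\end{theo}

For the normalization $\Lambda(dx)=(x/(1-x))^\alpha dx$ of \cite{ad2}, the constant $\Gamma(2-\alpha)$ has to be replaced by $(1-\alpha)/\Gamma(1+\alpha)$. This is a time change of Lamperti type, and its exponent is the index of self-similarity of Miermont's fragmentation \cite{m}. Time changes by a power of the total mass also lead to $\beta$-coalescents in the genealogy of branching processes, see \cite{bbc,bbs} and, more recently, \cite{hjp}.

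\subsection{Organization of the paper}
Section \ref{sec:trees} introduces the notation for coloured trees and describes the effect of adding one vertex. We prove Theorem \ref{th:main} in Section \ref{sec:main} and Theorem \ref{th:infinite} in Section \ref{sec:infinite}. Both proofs are written for general $\rho$, so they also give Theorem \ref{th:rho}. Theorem \ref{th:static} is proved in Section \ref{sec:static} and Theorem \ref{th:time} in Section \ref{sec:time}. Only this last section relies on results from \cite{ad2}.

\section{Pruning of coloured Hoppe trees}
\label{sec:trees}

In Sections \ref{sec:trees} to \ref{sec:infinite}, we fix $\alpha\in[-1,1)$ and $\rho\geq0$ with $1+\alpha\rho\geq0$. The quantities $b$ and $\kappa_p$ are given by \eqref{eq:b} and \eqref{eq:kappa}.

\subsection{Coloured trees}
Let $V$ be a finite non-empty subset of $\N^*$ and $o=\min V$. A \emph{coloured tree} $\bt$ on $V$ assigns to each $x\in V\setminus\{o\}$ a parent $x^-\in V$ with $x^-<x$, and a colour, red or black, to the edge from $x^-$ to $x$. We say that this edge is attached at $x^-$. We write $\bt_u$ for the sub-tree made of $u$ and its descendants. An edge $e$ has a weight $\omega(e)$ given by the following table.
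\[
\begin{array}{l|cc}
 & \text{red} & \text{black}\\ \hline
\text{attached at } z\neq o & |\alpha| & 1-|\alpha|\\
\text{attached at } o,\ \alpha\geq0 & \alpha\rho & 1-\alpha\\
\text{attached at } o,\ \alpha<0 & |\alpha| & 1+\alpha\rho
\end{array}
\]
The first line sums to $1$ and the other two sum to $b$. Let $w(\bt)$ be the product of the weights of the edges of $\bt$. If $\bt$ has $p$ vertices and a new vertex, larger than all of them, is added by an edge $e$, we denote the resulting tree by $\bt+e$. The possible edges $e$ have total weight $b+p-1$. Hence:
\[
\bP_V(\bt)=\frac{w(\bt)}{(b)_{|V|-1}}
\]
defines a probability measure on the coloured trees on $V$, and $\bP_{[n]}$ is the law of $T_n$.

\subsection{Cuts}
Set $m(o)=\rho$ and $m(x)=1$ for $x\neq o$. Steps (2) and (3) of Section \ref{sec:framework} associate with each vertex $x$ a pair $(u,v)$, which we call the \emph{cut} produced by $x$. If the walk ends at the root, the cut is $(o,o)$ by convention. Otherwise $v$ is a strict ancestor of $u$, so $v$ is smaller than every vertex of $\bt_u$. Therefore each remaining vertex is always the least element of the block it carries.

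Let $r_\bt(u,v)$ be the sum of $m(x)$ over the vertices $x$ which produce the cut $(u,v)$. For every tree $\bt$ with $p$ vertices, we have:
\begin{equation}
\label{eq:total}
\sum_{(u,v)}r_\bt(u,v)=p-1+\rho .
\end{equation}

\begin{lem}
\label{lem:add}
Let $\bt$ have $p$ vertices and let $u,v\in\bt$. We have:
\begin{equation}
\label{eq:add}
\sum_e\omega(e)\,r_{\bt+e}(u,v)=(p+\alpha\rho)\,r_\bt(u,v).
\end{equation}
Moreover $r_{\bt+e}(u,v)=r_\bt(u,v)$ whenever $e$ is attached outside $\bt_u$.
\end{lem}

\begin{proof}
Assume $\alpha\geq0$. The walks from the vertices of $\bt$ are not affected by $e$. The walk from the new vertex ends in $\bt$ if and only if $e$ is red, and it then produces the same cut as the vertex $z$ at which $e$ is attached. Thus $r_{\bt+e}(u,v)-r_\bt(u,v)$ equals $1$ if $e$ is red and $z$ produces $(u,v)$, in which case $z\in\bt_u$, and it equals $0$ otherwise. The red edge attached at $z$ has weight $\alpha m(z)$.

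Assume $\alpha<0$. The walk from the new vertex ends at once. As the new vertex is the largest one, a walk which ends at $u$ in $\bt$ is unchanged in $\bt+e$ until it reaches $u$. It then stops, unless $e$ is the red edge attached at $u$, in which case it ends at the new vertex. Thus $r_{\bt+e}(u,v)=0$ for this edge, which has weight $-\alpha$, and $r_{\bt+e}(u,v)=r_\bt(u,v)$ for all the others.

In both cases, the left-hand side of \eqref{eq:add} equals $(b+p-1+\alpha)\,r_\bt(u,v)$, and $b+p-1+\alpha=p+\alpha\rho$.
\end{proof}

The tree with one vertex has $r_\bt(o,o)=\rho$. By \eqref{eq:add} and induction, summing over the coloured trees on a set with $n$ elements gives:
\begin{equation}
\label{eq:collapse}
\sum_\bt w(\bt)\,r_\bt(o,o)=\rho\,(1+\alpha\rho)_{n-1}.
\end{equation}

We shall also use this formula for the value $\rho=1$, for which the root has the same weights as the other vertices. Let $w_1(\bs)$ be the weight of a coloured tree $\bs$ when $\rho=1$, and let $c(\bs)$ be the number of vertices of $\bs$ whose walk in $\bs$ ends at the root of $\bs$. Summing over the coloured trees on a set with $k-1$ elements, we get:
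\begin{equation}
\label{eq:fringe}
\sum_\bs w_1(\bs)\,c(\bs)=(1+\alpha)_{k-2}.
\end{equation}

\section{Proof of Theorem \ref{th:main}}
\label{sec:main}

As in \cite{gm,ad2}, we compute the law of the first merger and show that the remaining tree is again a tree of the same model. Both facts follow from one identity.

\subsection{The first cut}
Let $S\subset V$ have $k\geq2$ elements. We set:
\[
v=\min S,\qquad S'=S\setminus\{v\},\qquad u=\min S',\qquad V'=V\setminus S'.
\]
A cut other than $(o,o)$ merges exactly the blocks of $S$ if and only if it is the cut $(u,v)$ and the vertex set of $\bt_u$ is $S'$.

\begin{lem}
\label{lem:key}
Let $\bt'$ be a coloured tree on $V'$. We have:
\[
\sum_\bt w(\bt)\,r_\bt(u,v)=(1-\alpha)\,(1+\alpha)_{k-2}\;w(\bt'),
\]
where the sum is over the coloured trees $\bt$ on $V$ such that $\bt_u$ has vertex set $S'$ and its removal leaves $\bt'$.
\end{lem}

\begin{proof}
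Such a tree $\bt$ is determined by an arbitrary coloured tree $\bs=\bt_u$ on $S'$ and by a coloured edge $e$ joining $u$ to a vertex of $V'$ smaller than $u$. Its weight is $w(\bt')\,\omega(e)\,w_1(\bs)$. By \eqref{eq:fringe}, it is enough to check that for each fixed $\bs$:
\begin{equation}
\label{eq:edge}
\sum_e\omega(e)\,r_\bt(u,v)=(1-\alpha)\,c(\bs).
\end{equation}

Assume $\alpha\geq0$. The cut $(u,v)$ can occur only if $e$ is black and attached at $v$. This edge has weight $1-\alpha$, whether or not $v$ is the root. The vertices which produce the cut are then the $c(\bs)$ vertices joined to $u$ by a red path in $\bs$. This gives \eqref{eq:edge}.

Assume $\alpha<0$. Then $c(\bs)=1$ if $u$ has no red child, and $c(\bs)=0$ otherwise. If $c(\bs)=0$, no walk ends at $u$ and both sides of \eqref{eq:edge} vanish. Suppose that $c(\bs)=1$. Only $x=u$ and $x=v$ can produce the cut $(u,v)$.

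The vertex $u$ produces it if and only if $e$ is attached at $v$, with either colour. This contributes $1$ to the sum if $v\neq o$, and $b$ if $v=o$.

The vertex $v$ produces it if and only if the walk from $v$ reaches $u$. The trees $\bt$ and $\bt'$ have the same restriction to the vertices smaller than $u$. Let $z$ be the end of the walk from $v$ in this restriction; it does not depend on $e$. Since the walk always moves to the smallest red child, the walk from $v$ in $\bt$ follows the same path up to $z$. All the red children of $z$ in $\bt$ are at least equal to $u$, and the walk is increasing. So it reaches $u$ if and only if $u$ is a red child of $z$. Exactly one edge $e$ is therefore suitable, and it has weight $|\alpha|$. This contributes $|\alpha|\,m(v)$.

The total is $1+|\alpha|=1-\alpha$ if $v\neq o$, and $b+|\alpha|\rho=1-\alpha$ if $v=o$. This proves \eqref{eq:edge}.
\end{proof}

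\subsection{Iteration}
Let $|V|=n\geq2$ and let the tree have law $\bP_V$. Let $\lambda_{n,k}$ be the rates associated with $\Lambda_{\alpha,\rho}$. By \eqref{eq:beta} and \eqref{eq:b}:
\[
\lambda_{n,k}=\frac{(1+\alpha)_{k-2}\,(b)_{n-k}}{(2+\alpha\rho)_{n-2}}+\frac{\rho(1+\alpha\rho)}{1-\alpha}\,\ind_{\{k=n\}}.
\]
By \eqref{eq:total}, the cut $(u,v)$ is performed on $\bt$ with probability $r_\bt(u,v)/(n-1+\rho)$. We use Lemma \ref{lem:key} with $w(\bt')=(b)_{n-k}\bP_{V'}(\bt')$. When $S=V$, we add the contribution \eqref{eq:collapse} of the cut $(o,o)$. The probability that the first step merges $S$ and leaves the tree $\bt'$ is thus:
\begin{equation}
\label{eq:step}
\frac{(1-\alpha)(1+\alpha)_{k-2}(b)_{n-k}+\rho(1+\alpha\rho)_{n-1}\ind_{\{k=n\}}}{(n-1+\rho)\,(b)_{n-1}}\;\bP_{V'}(\bt')
=\frac{\lambda_{n,k}}{(n-1+\rho)\,\kappa_n}\;\bP_{V'}(\bt').
\end{equation}
Summing over $\bt'$ and $S$, we obtain:
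\begin{equation}
\label{eq:lambda}
\lambda_n=(n-1+\rho)\,\kappa_n .
\end{equation}
So $S$ merges with probability $\lambda_{n,k}/\lambda_n$ and, given this event, the remaining tree has law $\bP_{V'}$. By induction, given the first $j$ partitions, the current tree has law $\bP_U$, where $U$ is the set of least elements of the current blocks, and the next merger has the required law. This proves Theorem \ref{th:main} and its version for general $\rho$. \qed

\section{Pruning of the infinite tree and proof of Theorem \ref{th:infinite}}
\label{sec:infinite}

When the tree $\bt$ of $X^{[n]}$ has $p\geq2$ vertices, the cut $(u,v)$ occurs at rate $\kappa_p\,r_\bt(u,v)$. By \eqref{eq:total} and \eqref{eq:lambda}, the total rate is $\lambda_p$, whatever the tree. In view of Section \ref{sec:main}, the partition component of $X^{[n]}$ is therefore the $\Lambda_{\alpha,\rho}$-coalescent restricted to $[n]$.

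We restrict a state of $X^{[n+1]}$ to $[n]$ by deleting $n+1$ from its block, and also from the tree if it is still a vertex (it is then a leaf). The proof of the next lemma is an intertwining argument in the spirit of \cite{rp}.

\begin{lem}
\label{lem:consistent}
The restriction of $X^{[n+1]}$ to $[n]$ has the law of $X^{[n]}$.
\end{lem}

\begin{proof}
Let $Y=(\pi,\bt,\varepsilon)$, where $(\pi,\bt)$ is the restriction, $\varepsilon=1$ if $n+1$ is still a vertex, and $\varepsilon=0$ otherwise. Let $p$ be the number of vertices of $\bt$. Once $\varepsilon=0$, the pair $(\pi,\bt)$ evolves with the rates of $X^{[n]}$. While $\varepsilon=1$, the tree of $X^{[n+1]}$ is of the form $\bt+e$, and every jump of $X^{[n+1]}$ is a jump of $Y$.

We claim that, given the times and the values of the first $j$ jumps of $Y$, on $\{\varepsilon=1\}$ the edge $e$ has law:
\[
q_\bt(e)=\frac{\omega(e)}{b+p-1}\cdot
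\]
For $j=0$ this is the growth rule. Assume it holds for $j$. The next holding time is exponential with parameter $\lambda_{p+1}$, whatever $e$, so it is independent of $e$ and of the next cut. A cut $(u,v)$ with $u=n+1$ only turns $\varepsilon$ into $0$. A cut $(u,v)$ with $u\in\bt$ acts on the restriction as the same cut of $\bt$. After it, we still have $\varepsilon=1$ if and only if $e$ is attached outside $\bt_u$. For those edges, $r_{\bt+e}(u,v)$ does not depend on $e$, by Lemma \ref{lem:add}. So, given this cut and $\varepsilon=1$, the law of $e$ is $q_\bt$ conditioned on $e$ being attached to the remaining tree $\bt'$. This law is $q_{\bt'}$, which proves the claim.

It follows that $Y$ is a Markov chain. When $\varepsilon=1$ and $p\geq2$, the cut $(u,v)$ of $\bt$ occurs at rate:
\[
\kappa_{p+1}\sum_eq_\bt(e)\,r_{\bt+e}(u,v)
=\kappa_{p+1}\,\frac{p+\alpha\rho}{b+p-1}\,r_\bt(u,v)=\kappa_p\,r_\bt(u,v),
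\]
by \eqref{eq:add} and \eqref{eq:kappa}. When $p=1$, the pair $(\pi,\bt)$ no longer changes. The jump rates of $(\pi,\bt)$ thus do not depend on $\varepsilon$, and they are those of $X^{[n]}$. The initial laws agree as well.
\end{proof}

By Lemma \ref{lem:consistent} and Kolmogorov's extension theorem, applied to the path spaces of these finite chains, we can define all the $X^{[n]}$ on one probability space so that each is the restriction of the next. They determine a partition $\Pi(t)$ of $\N^*$ and a coloured tree $T(t)$. The properties stated in Theorem \ref{th:infinite} hold because they hold for every restriction. This also completes the proof of Theorem \ref{th:rho}. \qed

\section{Proof of Theorem \ref{th:static}}
\label{sec:static}

Let $\alpha\in(-1,0)$ and $\mu=-1/\alpha$. We shall only use the first two mergers. They force almost every edge $g$ to belong to about $\mu$ of the sets $D_e$, and the relation $g\in D_e$ to be almost transitive. These two properties leave no room for large mergers.

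\subsection{Mean size of a merger}
Let $J_1$ and $J_2$ be the decreases in the number of blocks at the first two steps of $\Pi^{[n]}_{\rm dis}$, and let $\P_n$ denote their law. By \eqref{eq:step} with $\rho=0$, we have for $2\leq k\leq n$:
\begin{equation}
\label{eq:J}
\P_n(J_1=k-1)=\frac1{n-1}\binom nk\frac{(1-\alpha)(1+\alpha)_{k-2}(1-\alpha)_{n-k}}{(1-\alpha)_{n-1}}
\;\xrightarrow[n\to\infty]{}\;\frac{(1-\alpha)(1+\alpha)_{k-2}}{k!}>0 .
\end{equation}
We set $\psi(n)=(n-1)\E_n[J_1]$, so that $\psi(1)=0$.

\begin{lem}
\label{lem:psi}
We have $\lim_{n\to\infty}\E_n[J_1]=\mu$, and $\psi(n)-\psi(n-j)\leq\mu j$ for $0\leq j<n$.
\end{lem}

\begin{proof}
For $k\geq2$, we have $(1-\alpha)(1+\alpha)_{k-2}=\mu\,(\alpha-1)_k$. Vandermonde's identity $\sum_k\binom nk(x)_k(y)_{n-k}=(x+y)_n$ gives, for $n\geq1$:
\[
\sum_{k=0}^n\binom nk(\alpha-1)_k(1-\alpha)_{n-k}=0,\qquad
\sum_{k=0}^nk\binom nk(\alpha-1)_k(1-\alpha)_{n-k}=(\alpha-1)\,n!.
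\]
Subtracting the first sum from the second and removing the term $k=0$, we deduce from \eqref{eq:J} that:
\[
\psi(n)=\mu\,(n-\alpha-y_n)\quad\text{with}\quad y_n=\frac{(1-\alpha)\,n!}{(1-\alpha)_{n-1}}\cdot
\]
We have $y_{n+1}/y_n=(n+1)/(n-\alpha)>1$ and $y_n=O(n^{1+\alpha})=o(n)$. Both assertions follow.
\end{proof}

\subsection{A second moment estimate}
Assume that a static pruning on $[n]$, with $n\geq2$, has the law of $\Pi^{[n]}_{\rm dis}$. Since $E$ is a tree, the number of blocks is one more than the number of living edges. For $g\in E$, we set:
\[
I_g=\{e\in E;\ g\in D_e\},\qquad h_g=|I_g|.
\]
Let $W$ be the number of triples $(e,f,g)$ such that $f\in D_e$, $g\in D_f$ and $g\notin D_e$.

\begin{lem}
\label{lem:second}
We have:
\[
\frac1{n-1}\,\E\Big[\sum_{g\in E}(h_g-\mu)^2+W\Big]\leq\mu\,\big(\mu-\E_n[J_1]\big).
\]
\end{lem}

\begin{proof}
Let $H=\sum_f|D_f|=\sum_gh_g$ be the number of pairs $(f,g)$ with $g\in D_f$. The first edge is uniform on $E$, so $\E[H]=\psi(n)$.

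Let $H_e$ be the number of these pairs with $f\notin D_e$ and $g\notin D_e$. Given the sets $(D_f,f\in E)$ and given that $e$ is selected first, there remain $n-1-J_1$ living edges, and the mean of $(n-1-J_1)J_2$ is $H_e$. The Markov property of $\Pi^{[n]}_{\rm dis}$ then gives:
\[
\frac1{n-1}\,\E\Big[\sum_eH_e\Big]=\E_n[(n-1-J_1)J_2]=\E_n[\psi(n-J_1)].
\]
A pair counted by $H$ but not by $H_e$ satisfies either $g\in D_e$, or $g\notin D_e$ and $f\in D_e$. Summing over $e$, we get $\sum_e(H-H_e)=\sum_gh_g^2+W$. Therefore, by Lemma \ref{lem:psi}:
\[
\frac1{n-1}\,\E\Big[\sum_gh_g^2+W\Big]=\E_n[\psi(n)-\psi(n-J_1)]\leq\mu\,\E_n[J_1].
\]
It remains to expand the square and to use $\E[\sum_gh_g]=(n-1)\E_n[J_1]$.
\end{proof}

\subsection{End of the proof}
Fix an integer $\ell\geq\mu+1$. We call an edge $g$ \emph{atypical} if $|h_g-\mu|\geq1/2$. Such an edge satisfies $h_g\leq(4\mu+2)(h_g-\mu)^2$.

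Let $f$ be an edge with $|D_f|=\ell$ which is not the middle term of any triple counted by $W$. We check that $D_f$ contains an atypical edge. This is clear if $f$ is atypical. Otherwise $h_f<\ell$, so there exists $g\in D_f\setminus I_f$. The assumption on $f$ implies $I_f\subset I_g$. As $g\in I_g\setminus I_f$, we get $h_g\geq h_f+1>\mu+1/2$, and $g$ is atypical.

An edge $g$ belongs to exactly $h_g$ of the sets $D_f$. We deduce that:
\[
\big|\{f;\ |D_f|=\ell\}\big|\leq W+\sum_{g\text{ atypical}}h_g\leq(4\mu+2)\Big(W+\sum_g(h_g-\mu)^2\Big).
\]
Taking expectations and using Lemma \ref{lem:second}, we obtain:
\[
\P_n(J_1=\ell)\leq(4\mu+2)\,\mu\,\big(\mu-\E_n[J_1]\big).
\]
As $n$ goes to infinity, the left-hand side has a positive limit by \eqref{eq:J}, while the right-hand side tends to $0$ by Lemma \ref{lem:psi}. So this inequality fails for all $n$ large enough. \qed

\section{Pruning of the stable L\'evy tree and proof of Theorem \ref{th:time}}
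\label{sec:time}

Let $\alpha\in(1/2,1)$. In this section, $\lambda_{p,k}$ refers to $\beta(1+\alpha,1-\alpha)$, and $\kappa_p$ is given by \eqref{eq:kappa0} for all $p\geq1$. Thus $\lambda_p=(p-1)\kappa_p$, by \eqref{eq:lambda}. We first find an exact time change for each $n$, and then let $n$ go to infinity.

\subsection{The L\'evy tree with a Poisson number of leaves}
Let $\N$ be the excursion measure of the L\'evy tree and $\sigma$ its total mass. Under $\N$, given the tree, the leaves $F_i$ have law $\bm/\sigma$ and $M$ is an independent Poisson variable with mean $\sigma$. We use the following known results.

\begin{itemize}
\item[(a)] Under $\N$, the mass $\sigma$ has a density proportional to $y^{-1-\alpha}$. Given $\sigma=y$, the tree is obtained from a tree with law $\N^{(1)}$ by multiplying the mass measure by $y$, the distances by $y^{1-\alpha}$ and the node masses $\Delta_x$ by $y^\alpha$. This is the scaling property of the stable process of index $1/\alpha$, whose jumps are the $\Delta_x$; see \cite{dlg}, Section 3.3.
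\item[(b)] Under $\N[\,\cdot\,|M=n]$, the process $\PL^{[n]}$ has the law of the partition process of the following pruning. Take the stable GW tree conditioned to have $n$ leaves, labelled uniformly. Cut each node with $k\geq2$ children at an independent time $\xi$ with $\P(\xi\geq\theta)=(1+\theta)^{1-k}$. A cut merges all the labels above the node. See \cite{ad2}, Lemma 4.2 with its proof, and Corollary 4.3.
\item[(c)] The jump chain of the partition process in (b) has the law of $\Pi^{[n]}_{\rm dis}$. See \cite{ad2}, Theorem 1.1.
\end{itemize}

\subsection{An exact time change for $n$ leaves}
We now work under $\N^{(1)}$. Let $G_1$ be a gamma variable with shape $1-\alpha$ and scale $1$, and let $(G_{n+1}-G_n,n\geq1)$ be exponential variables with mean $1$. We take them independent of each other and of everything else. Then $G_n$ is gamma with shape $n-\alpha$, and $G_n/n\to1$ a.s. Let $N_n(q)$ be the number of blocks of $\PL^{[n]}(q)$. We set:
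\[
A_n(\theta)=\int_0^\theta\frac{dq}{\kappa_{N_n(q)}\,(G_n^\alpha+q)}\cdot
\]
This is a homeomorphism of $[0,+\infty)$.

\begin{lem}
\label{lem:exact}
The process $\PL^{[n]}\circ A_n^{-1}$ is the $\beta(1+\alpha,1-\alpha)$-coalescent restricted to $[n]$.
\end{lem}

\begin{proof}
By (a), under $\N[\,\cdot\,|M=n]$ the mass $\sigma$ has a density proportional to $y^{n-1-\alpha}e^{-y}$, so it has the law of $G_n$. Given $\sigma=y$, the rates of all the marks are multiplied by $y^\alpha$. Hence, under $\N^{(1)}$, the process $(\PL^{[n]}(G_n^\alpha\theta),\theta\geq0)$ has the law described in (b).

In (b), the variable $\log(1+\xi)$ is exponential with parameter $k-1$. In a tree with $p$ leaves, the sum of $k-1$ over the internal nodes is $p-1$. Using (c), we see that the process:
\[
s\mapsto\PL^{[n]}\big(G_n^\alpha(e^s-1)\big)
\]
has jump chain $\Pi^{[n]}_{\rm dis}$ and that, given this chain, its holding times are independent, and exponential with parameter $p-1$ in a state with $p$ blocks. For $q=G_n^\alpha(e^s-1)$ we have $ds=dq/(G_n^\alpha+q)$. So the clock $A_n$ divides each of these holding times by $\kappa_p$, and their parameters become $(p-1)\kappa_p=\lambda_p$.
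\end{proof}

\begin{rem}
Corollaries 4.4 and 4.5 of \cite{ad2} are stated under $\N^{(1)}$. The proof above shows that they should be read under $\N[\,\cdot\,|M=n]$, or else with time multiplied by $G_n^\alpha$. This does not affect the results of \cite{ad2} on jump chains, and we do not use these two corollaries.
\end{rem}

\subsection{Convergence of the time changes}

\begin{lem}
\label{lem:conv}
Almost surely, $\lim_{n\to\infty}A_n(\theta)=A(\theta)$ for all $\theta\geq0$.
\end{lem}

\begin{proof}
Fix $q$, and condition on the tree and the marks. The integers $i$ such that $F_i$ has no ancestor marked by time $q$ form singletons of $\PL(q)$. By the law of large numbers, they have frequency $\sigma_q$. Let $x_1,x_2,\ldots$ be the branching points marked by time $q$, and let $B_j$ be the set of descendants of $x_1,\ldots,x_j$. The integers $i$ with $F_i\in B_j$ lie in at most $j$ blocks. The remaining integers have frequency $1-\sigma_q-\bm(B_j)$, which tends to $0$ as $j$ goes to infinity. Hence $N_n(q)/n\to\sigma_q$ a.s. By Fubini's theorem, a.s. this holds for almost every $q$.

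By \eqref{eq:kappa0}, we have $1/\kappa_p\sim\Gamma(2-\alpha)p^\alpha$ as $p\to\infty$, and $1/\kappa_p\leq Cp^\alpha$ for some constant $C$ and all $p\geq1$. So the integrand in $A_n$ converges for almost every $q$ to $\Gamma(2-\alpha)\sigma_q^\alpha$. It is bounded by $C\sup_n(n/G_n)^\alpha$, which is a.s. finite. We conclude by dominated convergence.
\end{proof}

\subsection{End of the proof}
Fix $j\geq2$. Let $\tau_1<\cdots<\tau_L$ be the jump times of $\PL^{[j]}$ and $\pi_1,\ldots,\pi_L$ the states reached at these times. By Lemma \ref{lem:exact} and the consistency of $\Lambda$-coalescents, for every $n\geq j$ the sequence $((A_n(\tau_i),\pi_i),1\leq i\leq L)$ has the law of the sequence of jump times and states of $\Pi^{[j]}$. By Lemma \ref{lem:conv}, the same is true of:
\begin{equation}
\label{eq:limit}
\big((A(\tau_i),\pi_i),\ 1\leq i\leq L\big).
\end{equation}

In particular, $A(+\infty)$ is stochastically larger than the absorption time of $\Pi^{[j]}$, for every $j$. Since $\int x^{-1}\Lambda(dx)<\infty$ and $\Lambda(\{1\})=0$, the singletons of $\Pi(t)$ a.s. have positive frequency for all $t$, see \cite{p}, Proposition 26. So these absorption times tend to infinity with $j$, and $A(+\infty)=+\infty$ a.s. As $q\mapsto\sigma_q$ is non-increasing, this implies that $\sigma_q>0$ for all $q$. Thus $A$ is a homeomorphism of $[0,+\infty)$.

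Finally, \eqref{eq:limit} is the sequence of jump times and states of $\PL^{[j]}\circ A^{-1}$. This process therefore has the law of $\Pi^{[j]}$ for every $j$, which proves Theorem \ref{th:time}. \qed

\end{document}
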